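\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\def\CC{\mathbb C}\def\RR{\mathbb R}\def\ZZ{\mathbb Z}
\def\ii{\mathrm i}
\def\bm{\mathbf m}\def\bj{\mathbf j}\def\bd{\mathbf d}\def\be{\mathbf e}\def\ba{\mathbf a}\def\bb{\mathbf b}
\def\Vol{\operatorname{Vol}}\def\Li{\operatorname{Li}_2}\def\diag{\operatorname{diag}}
\def\Re{\operatorname{Re}}\def\Im{\operatorname{Im}}\def\Hess{\operatorname{Hess}}

\title{On the volume conjecture for the 1-loop invariants of two-bridge links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the volume conjecture for the Dimofte--Garoufalidis 1-loop invariants at roots of unity, which is part of the generalized quantum modularity conjecture of Garoufalidis and Zagier. We prove it, with the predicted leading constant, for every hyperbolic two-bridge knot and link and every nondegenerate solution of the gluing equations of its canonical triangulation. We also show that the volume remains the growth rate for all descendants and all deformations of the state sum.
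\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{DG}, Dimofte and Garoufalidis attached a number $\tau_N(z)$ to an ideal triangulation of a hyperbolic knot complement, a solution $z$ of its gluing equations and the root of unity $e^{2\pi\ii/N}$. This \emph{1-loop invariant} is a state sum of cyclic quantum dilogarithms. It gives the expected formula for the generalized Kashaev invariants of Garoufalidis and Zagier \cite{GZ}, which are indexed by the boundary parabolic representations of the knot group. At the cusp $0$, the absolute value of the leading term of their generalized quantum modularity conjecture is the following volume conjecture. The terms in it are defined in Section \ref{S1loop}.

\begin{conjecture}\label{conj}(\cite[Section 3.1]{GZ}, see also \cite{GY})
Let $M$ be a hyperbolic knot complement with a $\ZZ$-nondegenerate Neumann--Zagier datum, and let $z^*$ be the geometric solution. Then for every nondegenerate solution $z$, as $N\to\infty$,
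$$|\tau_N(z)|=|\tau_1(z)|\,|\tau_1(z^*)|\,e^{\frac N{2\pi}\Vol(M)}\big(1+o(1)\big).$$
\end{conjecture}

Note that the exponent is the volume of $M$ for every $z$. The statement makes sense for links as well. Similar growth is conjectured for two closely related families of cyclic state sums, the quantum hyperbolic invariants \cite{BB} and the Bonahon--Wong--Yang invariants \cite{BWY}.

There is extensive numerical evidence for these conjectures in \cite{GZ,GY}. For the figure-eight knot, whose state sums factor into sums in one variable, the volume growth is proved in \cite{BWY}, \cite{PW} and, most recently, \cite{BBA}. For some four-punctured sphere bundles, see \cite{P}. The Kashaev invariant itself has been treated for knots with few crossings by Ohtsuki's method \cite{O,BD}, which combines Poisson summation with the saddle point approximation. That method needs a suitable contour for every Fourier coefficient, and such contours are hard to find when the number of variables is unbounded. To our knowledge, Conjecture \ref{conj} has not been proved for any infinite family of knots.

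In this paper we prove it for all hyperbolic two-bridge links, with no condition on the number or the length of the twist regions.

\begin{theorem}\label{main}
Let $M$ be the complement of a hyperbolic two-bridge knot or link. Then the canonical triangulation of $M$ has a $\ZZ$-nondegenerate Neumann--Zagier datum, and Conjecture \ref{conj} is true for this datum.
\end{theorem}

In particular $\tau_N(z)\neq0$ for all large $N$. This nonvanishing is assumed in the definition of the higher loop invariants in \cite{DG}.

The state sum in $\tau_N(z)$ belongs to a family $S_N(\bj)$, defined in (\ref{defS}). The family depends on $\bj\in\ZZ^n$ and on logarithms $(Z,Z'')$ of $n$ arbitrary shapes, which need not solve any gluing equation. It contains the descendants of \cite{GY} and the state sums of representations that are not boundary parabolic.

\begin{theorem}\label{main2}
For the datum in Theorem \ref{main}, every $(Z,Z'')$ and every $\bj$,
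$$\lim_{N\to\infty}\frac{2\pi}N\log|S_N(\bj)|=\Vol(M).$$
\end{theorem}

Both theorems follow from Theorem \ref{general}, which applies to any admissible datum whose approximate solutions satisfy volume rigidity. We do not treat the phase, the higher order terms or the other cusps in the conjecture of \cite{GZ}.

The proof does not estimate the Fourier coefficients one at a time. We use Poisson summation to compare the levels $N$ and $N+1$, and analyze the resulting recursion in the spirit of Poincar\'e's theorem on linear recurrences. The comparison reflects the cocycle property of the quantum dilogarithm, which also underlies \cite{GZ}. To exclude cancellation, we pair the state sum with a state integral by an exact identity of Wronskian type. The convexity that controls this integral is the one used for the Teichm\"uller TQFT in \cite{BGP,BW}. The geometric part uses a degenerate form of the Markoff maps of \cite{Bo,ASWY} and the angle structures of \cite{GF}.

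\subsection*{Plan of this paper}
Section 2 collects the definitions and the known results that we need. In Section 3, we construct the Neumann--Zagier datum of a two-bridge link (Proposition \ref{datum}) and derive difference equations for the state sums. In Section 4, we obtain the recursion in the level (Proposition \ref{recursion}). In Section 5, we show that approximate solutions with degenerate tetrahedra have volume less than $\Vol(M)$ (Proposition \ref{rigid}) and prove the identity of Wronskian type (Proposition \ref{duality}). We then show that the state sums concentrate at the geometric solution (Proposition \ref{local}) and deduce the main theorems.

\section{Preliminaries}

Throughout, $|\cdot|$ denotes the $\ell^1$-norm of a vector, $\be_1,\dots,\be_n$ is the standard basis of $\ZZ^n$, and $u^{\bd}=\prod_ku_k^{d_k}$. The letter $K$ denotes constants independent of $N$.

\subsection{The 1-loop invariants}\label{S1loop}

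Let $M$ be an oriented cusped hyperbolic 3-manifold of volume $V$, with a meridian chosen on each cusp. Fix an ideal triangulation with $n$ tetrahedra. In the $k$-th tetrahedron, choose a pair of opposite edges to carry the shape $z_k\in\CC\setminus\{0,1\}$. The other two pairs carry $z_k'=1/(1-z_k)$ and $z_k''=1-1/z_k$.

By the \emph{gluing equations} we mean the edge equations together with the completeness equations of the meridians. After eliminating $z'$, each has the form $z^az''^b=\pm1$. By \cite{NZ}, the vectors $(a,b)$ generate a lattice $\Lambda\subset\ZZ^{2n}$ of rank $n$ on which $a\cdot\tilde b=\tilde a\cdot b$. Let the rows of $(A\,|\,B)$ be a basis of $\Lambda$. These choices form a \emph{Neumann--Zagier datum}, which is \emph{$\ZZ$-nondegenerate} if $\det B=\pm1$. In that case $Q=B^{-1}A$ is a symmetric integer matrix, and the gluing equations are equivalent to
\begin{equation}\label{glue}
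z_k''\,z^{Q\be_k}=(-1)^{\nu_k},\qquad k=1,\dots,n,
\end{equation}
where $\nu\in\ZZ^n$ is determined by their logarithmic form.

The triangulation is \emph{geometric} if the complete structure is given by shapes $z^*$ in the upper half-plane. The principal logarithms $Z^*$ and $Z''^*$ of $z^*$ and $z''^*$ then satisfy
\begin{equation}\label{logglue}
QZ^*+Z''^*=\pi\ii\nu.
\end{equation}
We call the datum \emph{admissible} if it is geometric and $\ZZ$-nondegenerate and $Q_{kk}\equiv\nu_k\pmod2$ for all $k$.

Let $J(z)=\det\big(Q\diag(z'')+\diag(z)^{-1}\big)$. A solution $z$ of (\ref{glue}) is \emph{nondegenerate} if $J(z)\ne0$. Put
$$\zeta=\zeta_N=e^{2\pi\ii/N},\qquad(x;\zeta)_m=\prod_{l=0}^{m-1}(1-\zeta^lx),\qquad\mathcal D_N(x)=\prod_{l=1}^{N-1}(1-\zeta^{-l}x)^l.$$
Choose $\vartheta_k$ with $\vartheta_k^N=z_k$, and $f,f''\in\ZZ^n$ with $Qf+f''=\nu$. Up to a root of unity, the 1-loop invariant \cite[Definition 2.1]{DG} is
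\begin{equation}\label{deftau}
\tau_N(z)=\frac{\prod_k\mathcal D_N(\vartheta_k^{-1})^{1/N}}{N^{n/2}\sqrt{J(z)z^{f''/N}z''^{-f/N}}}
\sum_{\bm\in(\ZZ/N)^n}(-1)^{\bm\cdot Q\bm}e^{\frac{\pi\ii}N(\bm\cdot Q\bm+\bm\cdot\nu)}\prod_{k=1}^n\frac{\vartheta_k^{-(Q\bm)_k}}{(\zeta\vartheta_k^{-1};\zeta)_{m_k}}.
\end{equation}
By (\ref{glue}), $|z^{f''}z''^{-f}|=|z^\nu|$. In particular,
\begin{equation}\label{tau1}
|\tau_1(z)|=|J(z)z^\nu|^{-1/2}.
\end{equation}

\subsection{Volumes}

Let $D(u)=\Im\Li(u)+\arg(1-u)\log|u|$ be the Bloch--Wigner function. It is continuous on $\CC\cup\{\infty\}$, vanishes on $\RR\cup\{\infty\}$, is bounded by $v_3=1.01\ldots$, and satisfies $D(u)=D(u')=D(1/\bar u)$. For a vector $u$ we write $D(u)=\sum_kD(u_k)$.

\begin{theorem}\label{known}
Suppose that the triangulation of $M$ is geometric.
\begin{enumerate}
\item[(1)] (\cite{Fr}) If $z\in(\CC\setminus\{0,1\})^n$ solves the edge equations, then $D(z)\le V$, with equality only for $z=z^*$.
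\item[(2)] (Casson--Rivin, see \cite[Theorem 6.3]{FG}) An angle structure with nonnegative angles has volume at most $V$, with equality only for the angles of $z^*$.
\end{enumerate}
\end{theorem}

\subsection{Two-bridge links}\label{S2b}

We recall the canonical triangulations of \cite{SW}, following \cite[Appendix A]{GF}. Let $\Omega=\Omega_1\cdots\Omega_{\ell+1}$ be a word in $L$ and $R$. It describes a sequence of Farey edges $p_k=(a_k,b_k)$, $0\le k\le\ell+1$, in which $p_{k-1}$ and $p_k$ are two sides of a Farey triangle $\Delta_k$. We have $a_k=a_{k-1}$ if $\Omega_k=L$, and $b_k=b_{k-1}$ if $\Omega_k=R$. Let $c_k$ be the vertex of $\Delta_k$ not on $p_k$, and let $d_k$ be the vertex of $\Delta_{k+1}$ not on $p_k$.

Each $\Delta_k$ gives a triangulation of the four-punctured sphere with two edges of each of three slopes. For $1\le k\le\ell$, the \emph{$k$-th layer} consists of two tetrahedra between the spheres of $\Delta_k$ and $\Delta_{k+1}$. Each of them has one bottom edge of slope $c_k$, one top edge of slope $d_k$, and all four edges of slopes $a_k$ and $b_k$. The bottom sphere is folded along its two edges of slope $d_0$, which identifies its other four edges to a single \emph{core edge}. The top sphere is folded in the same way along $c_{\ell+1}$.

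If $\Omega$ contains both letters, the result is a triangulation of a hyperbolic two-bridge link complement $M_\Omega$ with $n=2\ell$ tetrahedra. Every such complement arises in this way.

\begin{theorem}\label{GF}(\cite[Appendix A]{GF})
Let $w_0=w_{\ell+1}=\frac\pi2$ and $w_1,\dots,w_\ell\in\RR$. Give both tetrahedra of the $k$-th layer the angle $\pi-2w_k$ at the top and bottom edges. At the other edges, in an order determined by $\Omega_k\Omega_{k+1}$, give them the angles
$$w_{k-1}+w_{k+1},\quad2w_k-w_{k-1}-w_{k+1}\quad\text{if }\Omega_k=\Omega_{k+1},\qquad w_k\pm(w_{k+1}-w_{k-1})\quad\text{otherwise}.$$
Then the angles around every edge of $M_\Omega$ sum to $2\pi$. The triangulation is geometric, and the angles of the complete structure have this form with $0<w_k<\frac\pi2$ for $1\le k\le\ell$.
\end{theorem}

\subsection{The double sine function}

For $\omega\in[1,2]$, let $E_\omega(x)=1/\Gamma_2(x\,|\,1,\omega)$ be the reciprocal of Barnes' double gamma function. It is entire, with zeros at $-p-q\omega$ for integers $p,q\ge0$. By its Weierstrass product, it is continuous in $(x,\omega)$ and bounded by $e^{K(1+|x|)^3}$. The double sine function $\mathsf S_\omega(x)=E_\omega(x)/E_\omega(1+\omega-x)$ satisfies (see \cite{KK})
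\begin{equation}\label{sine}
\mathsf S_\omega(x+1)=\frac{\mathsf S_\omega(x)}{2\sin(\pi x/\omega)},\qquad
\mathsf S_\omega(x+\omega)=\frac{\mathsf S_\omega(x)}{2\sin\pi x},\qquad
\frac{\mathsf S_1'(x)}{\mathsf S_1(x)}=\pi(1-x)\cot\pi x,
\end{equation}
and $\mathsf S_1(1)=1$.

\section{Computation of the 1-loop invariants}

\subsection{The Neumann--Zagier datum of a two-bridge link}

Let $\Omega$ contain both letters. Let $y_k$ and $\hat y_k$ be the shapes of the two tetrahedra of the $k$-th layer at their top and bottom edges, and put $y_0=\hat y_0=y_{\ell+1}=\hat y_{\ell+1}=1$. We name left and right so that the $k$-th layer contributes
$$P_k(a_k)=y_k'\hat y_k'\qquad\text{and}\qquad P_k(b_k)=y_k''\hat y_k''$$
to each edge of slope $a_k$ and $b_k$ respectively.

Let $2\le j\le\ell+1$. For exactly one such $j$, the vertex $c_j$ is the common vertex of $p_0$ and $p_1$. For every other $j$ we have $c_j=d_i$ with $0\le i<j$. In these two cases, consider respectively the equations
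\begin{align}
y_1y_j\prod_{0<k<j}P_k(c_j)&=-1,\label{mer}\\
y_iy_j\prod_{i<k<j}P_k(c_j)&=1.\label{edge}
\end{align}

Up to hats on $y_i$ and $y_j$, Equation (\ref{edge}) is the edge equation of each of the two edges of slope $c_j$, and these two edges use complementary choices of hats.

The link of a puncture of the bottom sphere is a meridian. It meets one edge of each of the three slopes of $\Delta_1$, and it doubles back at $d_0$. Its completeness equation therefore says that the shapes above the other two edges have product $-1$. This is (\ref{mer}), and the four punctures give the four choices of hats on $y_1$ and $y_j$. The equation of the bottom core edge is the product of two of these. The top core edge is described symmetrically, and there are no other edges.

\begin{proposition}\label{datum}
Take $z_k=y_k$ and $z_{\ell+k}=\hat y_k'$ for $1\le k\le\ell$. Then the $\ell$ equations $y_k=\hat y_k$ and the $\ell$ equations (\ref{mer}), (\ref{edge}) give a basis of $\Lambda$, and the resulting datum is admissible.
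\end{proposition}

\begin{proof}
Quotients of the four meridian equations give $y_1=\hat y_1$, and $y_j=\hat y_j$ for the $j$ in (\ref{mer}). For any other $j$, the quotient of the two edge equations reads $y_j/\hat y_j=(y_i/\hat y_i)^{\pm1}$ with $i<j$. By induction, all $2\ell$ equations belong to $\Lambda$.

Since $z''_{\ell+k}=\hat y_k$, the row of $B$ for $y_k/\hat y_k=1$ is $-\be_{\ell+k}$. In the row for $c_j$, the entry in a column $k\le\ell$ is $\pm1$ if $c_j\in p_k$, and $0$ otherwise. Now $c_j$ lies on $p_{j-1}$ and on no later $p_k$. So this block is triangular, and $\det B=\pm1$. The rows thus span a primitive sublattice of $\ZZ^{2n}$ of rank $n$, which must be $\Lambda$.

It remains to check the parity. Call an equation $z^az''^b=(-1)^\epsilon$ \emph{even} if $\epsilon\equiv a\cdot b\pmod2$. Since $\Lambda$ is isotropic, products and quotients of even gluing equations are even. After eliminating $z'$, an equation $z^\alpha z'^\beta z''^\gamma=(-1)^\epsilon$ is even exactly when $\epsilon\equiv\alpha\cdot\beta+\beta\cdot\gamma+\gamma\cdot\alpha$. The right side is $1$ for (\ref{mer}), where one tetrahedron of the first layer appears with two different shapes. It is $0$ for the other basis equations. Hence all of (\ref{glue}) are even, which says that $Q_{kk}\equiv\nu_k$. The triangulation is geometric by Theorem \ref{GF}.
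\end{proof}

The edges $p_0,\dots,p_{\ell+1}$ form a tree. So we can attach numbers $X_v\in\CC^*$ to its vertices, uniquely up to a common factor, such that
\begin{equation}\label{defX}
y_k=-X_{a_k}/X_{b_k},\qquad0\le k\le\ell+1.
\end{equation}

\begin{lemma}\label{telescope}
Equations (\ref{mer}), (\ref{edge}) and the analogue of (\ref{mer}) at the top become identities if $P_k$ is replaced by
$$\widetilde P_k(a_k)=\frac{X_{b_k}^2}{X_{c_k}X_{d_k}},\qquad\widetilde P_k(b_k)=\frac{X_{c_k}X_{d_k}}{X_{a_k}^2}.$$
\end{lemma}

\begin{proof}
Suppose that $c_j$ is a left endpoint, with consecutive neighbors $v_0,\dots,v_{r+1}$ in the strip of triangles. The product of the $\widetilde P_k(c_j)$ telescopes to $(X_{v_1}/X_{v_0})(X_{v_r}/X_{v_{r+1}})$. The second factor is $-1/y_j$. The first is $-1/y_i$ in the case (\ref{edge}), and $y_0/y_1=1/y_1$ in the case (\ref{mer}). The other cases are symmetric.
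\end{proof}

\subsection{The state sums}

From now on we fix an admissible datum, and $Z,Z''\in\CC^n$ with $e^{Z_k''}=1-e^{-Z_k}$. Put $s=-Z/2\pi\ii$, so that $s_k\notin\ZZ$. For $x\in\CC^n$ and $\bm\in\ZZ^n$, let
$$\gamma_N(x)=e^{-\pi\ii\nu\cdot x+\frac{\pi\ii}Nx\cdot Qx+\frac1Nx\cdot Z''},\qquad F_N(\bm)=\frac{\gamma_N(\bm)}{\prod_k(\zeta e^{-Z_k/N};\zeta)_{m_k}},$$
where the Pochhammer symbol is extended to negative indices by its recursion. We have $(x;\zeta)_{m+N}=(1-x^N)(x;\zeta)_m$ and $Q_{kk}\equiv\nu_k$, so $F_N$ is $N$-periodic in each variable. Define
\begin{equation}\label{defS}
S_N(\bj)=\sum_{\bm\in(\ZZ/N)^n}F_N(\bm)\zeta^{\bj\cdot\bm},\qquad\bj\in\ZZ^n.
\end{equation}
If $z=e^Z$ solves (\ref{glue}), we may take $Z''=\pi\ii\nu-QZ$. Then $S_N(\mathbf0)$ is the sum in (\ref{deftau}) for $\vartheta_k=e^{Z_k/N}$. The value $|\tau_N(z)|$ does not depend on the choice of $\vartheta$ \cite[Theorem 2.2]{DG}.

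We have $F_N(\bm-\be_k)=q_k(\bm)F_N(\bm)$, where
\begin{equation}\label{defq}
q_k(x)=(-1)^{\nu_k}e^{(\pi\ii Q_{kk}-Z_k''-2\pi\ii(Qx)_k)/N}\big(1-e^{2\pi\ii(x_k+s_k)/N}\big).
\end{equation}
Summing over $\bm$ gives the difference equations
\begin{equation}\label{diff}
S_N(\bj)-e^{-Z_k/N}S_N(\bj+\be_k)=(-1)^{\nu_k}\zeta^{j_k}e^{(\pi\ii Q_{kk}+Z''_k)/N}S_N(\bj+Q\be_k).
\end{equation}

\section{Poisson summation formula}

Call a family of entire functions $h$ on $\CC^n$ \emph{rapid} if $|h(\xi)|e^{|\Re\xi|}$ is bounded uniformly over the family on each region $|\Im\xi|\le R$. By shifting the contour, the coefficients $\widehat h(\bd)=\int_{\RR^n}h(\xi)e^{-2\pi\ii\bd\cdot\xi}d\xi$ are then $O(e^{-R|\bd|})$ for every $R$, uniformly over the family. If a rapid sequence converges pointwise, so do its coefficients. With $u_k=e^{2\pi\ii\xi_k}$, the Poisson summation formula reads
$$\mathcal Ph(u):=\sum_{\bd\in\ZZ^n}\widehat h(\bd)u^{\bd}=\sum_{\mathbf k\in\ZZ^n}h(\xi+\mathbf k).$$
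Since $F_N$ is periodic, it follows that
\begin{equation}\label{poisson}
\sum_{\bm\in\ZZ^n}F_N(\bm)\zeta^{\bj\cdot\bm}h\Big(\frac{\bm}N\Big)=\sum_{\bd\in\ZZ^n}\widehat h(\bd)S_N(\bj+\bd).
\end{equation}

In this section $N$ tends to infinity along a sequence, and $\bj_N\in\ZZ^n$ satisfies $\bj_N/N\to\theta\in\RR^n$. The limit of (\ref{diff}) near $\bj_N$ is described by the Laurent polynomials
$$R_k^\theta(u)=1-u_k-(-1)^{\nu_k}e^{2\pi\ii\theta_k}u^{Q\be_k}.$$

\begin{lemma}\label{ratio}
There are entire functions $G_N,H_N$, bounded by $e^{K(1+|\xi|)^3}$, such that
$$F_{N+1}(\bm)\zeta_{N+1}^{\bj_N\cdot\bm}H_N\Big(\frac\bm N\Big)=F_N(\bm)\zeta_N^{\bj_N\cdot\bm}G_N\Big(\frac\bm N\Big)\qquad\text{for all }\bm\in\ZZ^n.$$
They converge locally uniformly to functions $G,H$ that depend on the sequence $\bj_N$ only through $\theta$. If $u=e^{2\pi\ii\xi}$ is a common zero of the $R^\theta_k$, then $H(\xi)\ne0$, the value $\Psi(\xi)=G(\xi)/H(\xi)$ depends only on $u$, and
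\begin{equation}\label{modPsi}
\log|\Psi(\xi)|=\frac{D(u)}{2\pi}-\sum_k\theta_k\log|u_k|.
\end{equation}
\end{lemma}

\begin{proof}
Let $\omega=1+\frac1N$. By (\ref{sine}), $\mathsf S_\omega(x+\omega)/\mathsf S_\omega(x+1)=\sin(\pi x/\omega)/\sin\pi x$. Taking $x=(m+s_k)/N$ and using induction on $m$ in both directions, we get
$$\frac{(\zeta_Ne^{-Z_k/N};\zeta_N)_m}{(\zeta_{N+1}e^{-Z_k/(N+1)};\zeta_{N+1})_m}=e^{\frac{\pi\ii m(m+1+2s_k)}{2N(N+1)}}\frac{\mathsf S_\omega\big(1+\frac{1+s_k}N\big)}{\mathsf S_\omega\big(1+\frac{m+1+s_k}N\big)}.$$
The remaining factors of the quotient of the two summands at $\bm=N\xi$ are
$$\exp\Big(-\frac{\pi\ii N\xi\cdot Q\xi+2\pi\ii\bj_N\cdot\xi+Z''\cdot\xi}{N+1}\Big).$$
Thus the quotient is the restriction of a meromorphic function of $\xi$, whose poles are cleared by $H_N(\xi)=\prod_kE_\omega\big(1+\xi_k+\frac{1+s_k}N\big)$. This defines $G_N$, and gives the bounds and the convergence. The limit $H$ vanishes only where some $\xi_k$ is an integer, whereas $u_k\ne1$ at a zero of $R^\theta_k$. Moreover,
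$$\Psi(\xi)=e^{-\pi\ii\xi\cdot Q\xi-2\pi\ii\theta\cdot\xi}\prod_k\rho(\xi_k),\qquad\rho(x)=\frac{e^{\pi\ii x^2/2}}{\mathsf S_1(1+x)}.$$

Put $v=e^{2\pi\ii x}$. By (\ref{sine}), $\rho(x+1)=(1-v)\rho(x)$, $\rho(0)=1$ and $d\log\rho=x\,d\log(1-v)$. Comparing with $dD(v)=\log|v|\,d\arg(1-v)-\log|1-v|\,d\arg v$, we get
$$\log|\rho(x)|=\frac{D(v)}{2\pi}+\Re x\,\log|1-v|.$$
Let $r_k=(-1)^{\nu_k}e^{-2\pi\ii\theta_k}(1-u_k)u^{-Q\be_k}$. Using $Q_{kk}\equiv\nu_k$, we obtain
$$\Psi(\xi+\be_k)=r_k\Psi(\xi),\qquad\log|\Psi(\xi)|=\frac{D(u)}{2\pi}-\sum_k\theta_k\log|u_k|+\sum_k\Re\xi_k\log|r_k|.$$
At a common zero of the $R_k^\theta$, every $r_k$ equals $1$.
\end{proof}

Fix $C>0$, and suppose in addition that each coordinate of $\bj_N$ is constant or tends to $\pm\infty$. Put $\epsilon_k=0$ or $\pm1$ accordingly, and let
$$\langle\bd\rangle=\sum_{\epsilon_k=0}|d_k|+\sum_k\epsilon_kd_k.$$
The series $\sum c_{\bd}u^{\bd}$ with finite norm $\sum|c_{\bd}|e^{C\langle\bd\rangle}$ form a commutative Banach algebra. Let $\mathcal B$ be its quotient by the closed ideal generated by $R^\theta_1,\dots,R^\theta_n$. The characters of $\mathcal B$ are the evaluations at the points of the compact set
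$$\Sigma=\big\{u\ \big|\ R_k^\theta(u)=0\text{ and }\big|\log|u_k|\big|\le C\text{ for all }k,\ \ \log|u_k|=\epsilon_kC\text{ if }\epsilon_k\ne0\big\}.$$

\begin{proposition}\label{recursion}
There is an element $\psi\in\mathcal B$, depending only on $\theta$, $\epsilon$ and $C$, with
\begin{equation}\label{modpsi}
\log|\psi(u)|=\frac{D(u)}{2\pi}-C|\theta|\qquad\text{for }u\in\Sigma,
\end{equation}
and with the following property. Suppose that for some constants $\sigma_N$, the quotients $S_N(\bj_N+\bd)/\sigma_N$ and $S_{N+1}(\bj_N+\bd)/\sigma_N$ are bounded by $Ke^{C|\bd|}$, and converge to limits $f(u^{\bd})$ and $f^+(u^{\bd})$ that are $O(e^{C\langle\bd\rangle})$. Then $f$ and $f^+$ define bounded linear functionals on $\mathcal B$, and
$$f^+(a)=f(\psi a)\qquad\text{for all }a\in\mathcal B.$$
\end{proposition}

\begin{proof}
By (\ref{diff}), $f$ and $f^+$ vanish on every $u^{\bd}R_k^\theta$, so they descend to $\mathcal B$. We may assume that $\mathcal B\neq0$.

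For $\mu\in\RR^n$, let $g_\mu(\xi)=\exp(-\sum_k\xi_k^4+2\pi\ii\mu\cdot\xi)$. The sequences $(g_\mu G_N)(\xi)$ and $(g_\mu H_N)(\frac{N+1}N\xi)$ are rapid. Multiply the identity of Lemma \ref{ratio} by $g_\mu(\bm/N)$, sum over $\bm$, and apply (\ref{poisson}) at the levels $N+1$ and $N$. In the limit, $f^+(\mathcal P(g_\mu H))=f(\mathcal P(g_\mu G))$. Replacing $\mu$ by $\mu+\bd$ multiplies both series by $u^{\bd}$. Hence
\begin{equation}\label{weak}
f^+\big(a\,\mathcal P(g_\mu H)\big)=f\big(a\,\mathcal P(g_\mu G)\big)\qquad\text{for all }a\in\mathcal B.
\end{equation}

Let $u=e^{2\pi\ii\xi}\in\Sigma$. As a function of $\mu$, $e^{-2\pi\ii\mu\cdot\xi}\mathcal P(g_\mu H)(u)$ is a Fourier series with constant term $g_0(\xi)H(\xi)\ne0$. So it is nonzero for some $\mu$. The elements $\mathcal P(g_\mu H)$ therefore lie in no maximal ideal of $\mathcal B$, and there is a finite relation $\sum_la_l\mathcal P(g_{\mu_l}H)=1$. Put $\psi=\sum_la_l\mathcal P(g_{\mu_l}G)$. Then (\ref{weak}) gives $f^+(a)=f(\psi a)$.

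Finally, $\mathcal P(g_\mu G)(u)=\Psi(\xi)\mathcal P(g_\mu H)(u)$ on $\Sigma$ by Lemma \ref{ratio}, so $\psi(u)=\Psi(\xi)$. If $\theta_k\ne0$, then $\epsilon_k$ is the sign of $\theta_k$. Thus (\ref{modPsi}) gives (\ref{modpsi}).
\end{proof}

\section{Asymptotics of the invariants}

\subsection{Convexity}

For $0<\Re\xi_k<1$, define
$$W(\xi)=-\pi\ii\nu\cdot\xi+\pi\ii\xi\cdot Q\xi+\frac1{2\pi\ii}\sum_k\Li(e^{2\pi\ii\xi_k}).$$
Let $\xi^*=-\overline{Z^*}/2\pi\ii$ and $u^*_k=e^{2\pi\ii\xi^*_k}=1/\overline{z^*_k}$. Then $\ba=\Re\xi^*$ lies in $(0,\frac12)^n$.

\begin{proposition}\label{convex}
The point $\xi^*$ is a critical point of $W$, and $\Re W(\xi^*)=V/2\pi$. The function $\bb\mapsto\Re W(\ba+\ii\bb)$ has positive definite Hessian on $\RR^n$. Moreover,
\begin{equation}\label{hess}
|\det\Hess W(\xi^*)|=\frac{(2\pi)^n|J(z^*)|}{\prod_k|z_k''^*|}\ne0,
\end{equation}
and $u^*$ is a common zero of $R^0_1,\dots,R^0_n$ at which their Jacobian is nonsingular.
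\end{proposition}

\begin{proof}
We have $\partial_kW=-\pi\ii\nu_k+2\pi\ii(Q\xi)_k-\log(1-u_k)$. This vanishes at $\xi^*$ by the complex conjugate of (\ref{logglue}). A direct computation gives $\Re W+\Im\xi\cdot\Im\nabla W=D(u)/2\pi$, and $D(u^*)=D(z^*)=V$.

Next, $\Hess W=2\pi\ii\big(Q+\diag(\frac{u_k}{1-u_k})\big)$. Its real part is $-2\pi\diag\big(\Im u_k/|1-u_k|^2\big)$, which is negative definite when $\Re\xi=\ba$. This proves the convexity, and shows that the symmetric matrix $\Hess W(\xi^*)$ is nonsingular. Formula (\ref{hess}) holds because $u^*_k/(1-u_k^*)$ is the conjugate of $1/(z^*_kz_k''^*)$. The last claim follows from $R_k^0=(1-u_k)(1-e^{\partial_kW})$.
\end{proof}

\subsection{Critical points and critical values}

The set $\Sigma$ consists of solutions of perturbed gluing equations, and such solutions may degenerate as the perturbation tends to zero. We therefore need more than Theorem \ref{known} (1).

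\begin{definition}\label{defrigid}
An admissible datum is \emph{stably rigid} if every sequence of points $z\in(\CC\setminus\{0,1\})^n$ with $z_k''z^{Q\be_k}\to(-1)^{\nu_k}$ for all $k$ and $\liminf D(z)\ge V$ converges to $z^*$.
\end{definition}

\begin{proposition}\label{rigid}
The datum of $M_\Omega$ in Proposition \ref{datum} is stably rigid.
\end{proposition}

\begin{proof}
Take a sequence as in Definition \ref{defrigid}. By Proposition \ref{datum}, $\hat y_k/y_k\to1$, and (\ref{mer}) and (\ref{edge}) hold in the limit. Choose $X_v$ as in (\ref{defX}) with $\max_v|X_v|=1$. It suffices to prove convergence to $z^*$ along any subsequence on which each $X_v$ has a limit $x_v$.

\medskip\noindent{\bf Step 1: The limit equations.} We claim that
\begin{equation}\label{markoff}
x_{c_k}x_{d_k}=(x_{a_k}+x_{b_k})^2\quad(1\le k\le\ell),\qquad x_{a_k}+x_{b_k}=0\quad(k=0,\ell+1).
\end{equation}
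The second equation holds because $y_0=y_{\ell+1}=1$. For the first, define $t_k$ by
$$X_{c_k}X_{d_k}=t_kX_{b_k}^2(1-y_k)(1-\hat y_k)=t_k(X_{a_k}+X_{b_k})\Big(\frac{\hat y_k}{y_k}X_{a_k}+X_{b_k}\Big).$$
Then $P_k(a_k)=t_k\widetilde P_k(a_k)$ and $P_k(b_k)=t_k^{-1}(y_k/\hat y_k)\widetilde P_k(b_k)$. By Lemma \ref{telescope}, for $2\le j\le\ell+1$ the product of the $t_k$ over those $k\geq1$ with $c_j\in p_k$ tends to $1$. The last factor of this product is $t_{j-1}$. So $t_k\to1$ by induction on $k$, and the claim follows.

\medskip\noindent{\bf Step 2: Each $\Delta_k$ has at most one vertex with $x_v=0$.} Suppose that $x$ vanishes at exactly two vertices of $\Delta_k$. One of the sides $p_{k-1},p_k$ contains the third vertex. The sum of $x$ over this side is nonzero, while $x$ vanishes at the opposite vertex. This contradicts (\ref{markoff}). Consequently, if $x$ vanishes at all three vertices, then it vanishes on the neighboring triangles, and so everywhere. This contradicts $\max_v|x_v|=1$.

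It follows that $y_k$ and $\hat y_k$ converge in $\CC\cup\{\infty\}$ to $y_k^\infty=-x_{a_k}/x_{b_k}$, and $D(z)\to2\sum_{k=1}^\ell D(y_k^\infty)$. Call an index $k\in\{0,\dots,\ell+1\}$ \emph{degenerate} if $y_k^\infty\in\{0,1,\infty\}$. If none of $1,\dots,\ell$ is degenerate, then the limit solves the gluing equations, and it equals $z^*$ by Theorem \ref{known} (1). We assume that one of them is degenerate and derive a contradiction.

\medskip\noindent{\bf Step 3: The volume of a block.} Let $i+1,\dots,j-1$ be a maximal block of consecutive nondegenerate indices, and let $\Omega'=\Omega_{i+1}\cdots\Omega_j$. By (\ref{markoff}), $x$ has no zero on $\Delta_{i+1},\dots,\Delta_j$. Since $i$ and $j$ are degenerate, $y_i^\infty=y_j^\infty=1$. Thus the restriction of $x$ is a nowhere zero solution of (\ref{markoff}) for the word $\Omega'$.

Suppose that $\Omega'$ contains both letters. For the limit shapes of the block we have $P_k=\widetilde P_k$, so they solve the edge equations of $M_{\Omega'}$ by Lemma \ref{telescope}. By Theorems \ref{GF} and \ref{known} (1),
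$$2\sum_{i<k<j}D(y_k^\infty)\le\Vol(M_{\Omega'}).$$

Suppose that $\Omega'$ is a power of one letter. Rescale $x$ to equal $1$ at the common vertex of $p_i,\dots,p_j$, and let $\eta_0,\dots,\eta_r$ be its values at their other endpoints. Then $\eta_0=\eta_r=-1$ and $\eta_{t-1}\eta_{t+1}=(1+\eta_t)^2$. The Chebyshev polynomials of the second kind satisfy $U_{t-1}U_{t+1}=U_t^2-1$. So if we write $\eta_1=-U_1(\mu)^2$, then $\eta_t=-U_t(\mu)^2$ for all $t$. Now $\eta_r=-1$ gives $U_{r-1}(\mu)U_{r+1}(\mu)=0$, so $\mu$ is real. The limit shapes of the block are then real, and their volume is $0$.

\medskip\noindent{\bf Step 4: Comparison with $\Vol(M_\Omega)$.} On each block whose word $\Omega'$ contains both letters, let $w_k$ be the parameters of the complete structure of $M_{\Omega'}$ in Theorem \ref{GF}. For all other $k$, let $w_k=\frac\pi2$. On these blocks, the angles in Theorem \ref{GF} are those of $M_{\Omega'}$. On every other layer, one angle is $0$, and the other two are nonnegative because $0<w_{k\pm1}\le\frac\pi2$. We have thus obtained a nonnegative angle structure on $M_\Omega$ of volume $\sum_{\Omega'}\Vol(M_{\Omega'})$. It has a zero angle, since some layer is degenerate. By Step 3 and Theorem \ref{known} (2),
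$$\lim D(z)\le\sum_{\Omega'}\Vol(M_{\Omega'})<\Vol(M_\Omega),$$
which is a contradiction.
\end{proof}

\subsection{An identity of Wronskian type}

We return to an arbitrary admissible datum, and first interpolate $F_N$. Let $\mathcal L(x)=\frac N{2\pi\ii}\Li(e^{2\pi\ii x/N})$ for $0<\Re x<N$, extended continuously to the closed strip. For $0\le\Re(x_k+s_k+\frac12)\le N$, put
$$\varphi_k(x_k)=\frac\pi2\int_\RR\frac{\mathcal L(x_k+s_k+\frac12+\ii t)}{\cosh^2\pi t}\,dt,\qquad\Phi_N(x)=\gamma_N(x)e^{\sum_k\varphi_k(x_k)}.$$
Applying the residue theorem to $\mathcal L(x_k+s_k+v)/\sin^2\pi v$ on the strip $|\Re v|\le\frac12$, we get
$$\varphi_k(x_k)-\varphi_k(x_k-1)=\mathcal L'(x_k+s_k)=-\log\big(1-e^{2\pi\ii(x_k+s_k)/N}\big).$$
Thus $\Phi_N(x-\be_k)=q_k(x)\Phi_N(x)$. Hence there is a constant $\Pi_N$ such that $\Phi_N(\bm)=\Pi_NF_N(\bm)$ at the lattice points of the domain.

Choose $\bm^0\in\ZZ^n$ with $|m^0_k-Na_k|\le1$, put $\varepsilon=\frac12\min_ka_k$, and let
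$$\mathcal U_r=\{x\in\CC^n\mid|\Re x_k-m^0_k|<\varepsilon N-r\text{ for all }k\}.$$

\begin{lemma}\label{Phi}
\begin{enumerate}
\item[(1)] $|\Pi_N|=\prod_k|\mathcal D_N(e^{-Z_k/N})|^{1/N}\big(1+O(\frac1N)\big)=e^{o(N)}$.
\item[(2)] Uniformly for $x=N\xi\in\mathcal U_0$, we have $\Phi_N(x)=\alpha(\xi)e^{NW(\xi)}\big(1+O(\frac1N)\big)$, where
$$\alpha(\xi)=\exp\Big(\xi\cdot Z''-\sum_k\big(s_k+\tfrac12\big)\log(1-e^{2\pi\ii\xi_k})\Big).$$
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), note that $\Pi_N$ is the product over $k$ of the constants $e^{\varphi_k(m)}(\zeta e^{-Z_k/N};\zeta)_m$. Take the geometric mean over $N$ consecutive integers $m$ in the domain of $\varphi_k$. The relation $\sum_{m\bmod N}\Li(\zeta^mv)=\frac1N\Li(v^N)$ gives
$$\sum_m\varphi_k(m)=\frac1{4\ii}\int_\RR\frac{\Li(e^{2\pi\ii(s_k+1/2+\ii t)})}{\cosh^2\pi t}\,dt=O(1).$$
Also $\prod_{m=0}^{N-1}(\zeta x;\zeta)_m=\mathcal D_N(x)$, and a bounded shift of the range multiplies this product by a bounded power of $1-x^N$. This proves the first equality. The second holds because $N^{-2}\log|\mathcal D_N(e^{-Z_k/N})|$ converges, as a Riemann sum, to $\int_0^1t\log(2\sin\pi t)\,dt=0$.

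For (2), observe that $\mathcal L''=O(\frac1N)$ uniformly on the relevant strips. By Taylor's formula, $\varphi_k(x_k)=\mathcal L(x_k)+(s_k+\frac12)\mathcal L'(x_k)+O(\frac1N)$.
\end{proof}

\begin{proposition}\label{duality}
For large $N$ there are numbers $\beta_N(\bd)$, $\bd\in\ZZ^n$, with the following properties.
\begin{enumerate}
\item[(1)] For every $R$, $\beta_N(\bd)=O(e^{-R|\bd|})$ uniformly in $N$.
\item[(2)] The limits $\beta(\bd)=\lim_N\beta_N(\bd)$ exist, and $\big|\sum_{\bd}\beta(\bd)(u^*)^{\bd}\big|=1$.
\item[(3)] We have
$$\Big|\Pi_N\sum_{\bd}\beta_N(\bd)S_N(\bd)\Big|=\frac{(2\pi N)^{n/2}|\alpha(\xi^*)|}{|\det\Hess W(\xi^*)|^{1/2}}\,e^{\frac N{2\pi}V}.$$
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\chi(x)=e^{-x\cdot x/N^2}$, and for $\bm\in\ZZ^n$ and $x\in\mathcal U_0$ let
$$\mathcal G(\bm,x)=\frac{\Pi_NF_N(\bm)\chi(\bm)}{\Phi_N(x)\chi(x)}.$$
Then $\mathcal G(\bm^0,\bm^0)=1$ and $\mathcal G(\bm-\be_k,x-\be_k)=\varrho_k(\bm,x)\mathcal G(\bm,x)$, where
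$$\varrho_k(\bm,x)=\frac{q_k(\bm)}{q_k(x)}e^{2(m_k-x_k)/N^2}.$$
By (\ref{defq}), $\varrho_k$ is holomorphic on $\CC^n\times\mathcal U_0$, and it equals $1$ on the diagonal $\bm=x$. If $\Re x$ is within a bounded distance of $\bm^0$ and $\Im x=N\bb$, then Lemma \ref{Phi} (2) gives
\begin{equation}\label{decay}
|\Phi_N(x)\chi(x)|^{-1}\le Ke^{-N\Re W(\ba+\ii\bb)+K|\bb|-\bb\cdot\bb},
\end{equation}
because $\nabla W$ and $\log\alpha$ are $O(1+|\bb|)$ there.

\medskip\noindent{\bf Step 1: Construction of a kernel.}
Say that a function $h(\bm,x)$ has \emph{order $r$} if it is holomorphic on $\CC^n\times\mathcal U_r$ and bounded by $KN^{-r}e^{K(|\bm|+|x|)/N}$. Each $\varrho_k$ has order $0$. Define
$$T_kh(\bm,x)=\varrho_k(\bm,x)h(\bm-\be_k,x-\be_k).$$
These operators commute with each other, since $Q$ is symmetric. They also commute with multiplication by $m_l-x_l$.

Consider functions with values in the exterior algebra on generators $\mathsf a_1,\dots,\mathsf a_n,\mathsf b_1,\dots,\mathsf b_n$. Let $\iota_k$ be the contraction dual to $\mathsf b_k$, and put
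$$\delta=\sum_k\mathsf a_k(T_k-1),\qquad\partial=\sum_k(m_k-x_k)\iota_k,\qquad\mathrm d=\sum_k\mathsf b_k\frac{\partial}{\partial m_k}.$$
Then $\delta^2=0$ and $\delta\partial+\partial\delta=0$. Define $h_0=1$ and, for $1\le r\le n$,
\begin{equation}\label{defh}
h_r(\bm,x)=\int_0^1t^{r-1}(\mathrm d\,\delta h_{r-1})\big(x+t(\bm-x),x\big)\,dt.
\end{equation}
We claim that
\begin{equation}\label{zigzag}
\partial h_r=\delta h_{r-1}.
\end{equation}
For $r=1$, this holds because $\delta h_0$ vanishes on the diagonal. For $r>1$, the element $\eta=\delta h_{r-1}$ has degree $r-1$ in the $\mathsf b_k$, and $\partial\eta=-\delta^2h_{r-2}=0$ by induction. Hence
$$\partial\mathrm d\eta=(\partial\mathrm d+\mathrm d\partial)\eta=\Big(r-1+\sum_k(m_k-x_k)\frac\partial{\partial m_k}\Big)\eta,$$
and so $\partial h_r=\int_0^1\frac d{dt}\big[t^{r-1}\eta(x+t(\bm-x),x)\big]dt=\eta$.

By Cauchy's estimate on discs of radius $N$, the coefficients of $h_r$ have order $r$. Let $\kappa_r$ be the coefficient of $\mathsf a_1\cdots\mathsf a_r\mathsf b_1\cdots\mathsf b_r$ in $h_r$.

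\medskip\noindent{\bf Step 2: The exact identity.}
For $0\le r\le n$, let
$$I_r(h)=\sum_{m_1,\dots,m_r\in\ZZ}\int\mathcal G(\bm,x)h(\bm,x)\,dx_1\cdots dx_r.$$
Here $x_k$ runs over the line $\Re x_k=m_k^0+\frac12$ for $k\le r$, and $m_k=x_k=m_k^0$ for $k>r$. The Gaussian factor $\chi(\bm)$, the estimate (\ref{decay}) and Proposition \ref{convex} justify the convergence and the contour shifts below.

Take the coefficient of $\mathsf a_1\cdots\mathsf a_r\mathsf b_1\cdots\mathsf b_{r-1}$ in (\ref{zigzag}). Where $m_k=x_k$ for all $k>r$, it gives
$$\kappa_r=\sum_{k\le r}(T_k-1)\frac{\phi_k}{m_r-x_r},$$
with functions $\phi_k$ of order $r-1$ and $\phi_r=\pm\kappa_{r-1}$. After a change of variables, $I_r(T_kh)$ is the expression $I_r(h)$ with the line of $x_k$ moved to $\Re x_k=m_k^0-\frac12$. For $k<r$, this move crosses no pole. For $k=r$, it crosses exactly one, at $x_r=m_r=m_r^0$. Therefore $I_r(\kappa_r)=\pm2\pi\ii I_{r-1}(\kappa_{r-1})$. Since $I_0(\kappa_0)=1$, we get $|I_n(\kappa_n)|=(2\pi)^n$.

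Define the entire function
$$g_N(\xi)=e^{-\xi\cdot\xi}\int\frac{\kappa_n(N\xi,x)}{\Phi_N(x)\chi(x)}\,dx_1\cdots dx_n,$$
with the same lines of integration. By (\ref{poisson}), the identity just proved reads
\begin{equation}\label{exact}
\Big|\Pi_N\sum_{\bd}\widehat{g_N}(\bd)S_N(\bd)\Big|=(2\pi)^n.
\end{equation}

\medskip\noindent{\bf Step 3: The limit of the kernel.}
By induction on $r$, the functions $N^rh_r(N\xi,N\xi')$ converge locally uniformly to limits $\tilde h_r(\xi,\xi')$. These satisfy (\ref{defh}) and (\ref{zigzag}) in the variables $(\xi,\xi')$, with $T_k$ replaced by multiplication by
$$\tilde\varrho_k=\frac{\tilde q_k(\xi)}{\tilde q_k(\xi')},\qquad\text{where }\tilde q_k(\xi)=(-1)^{\nu_k}(1-u_k)u^{-Q\be_k}.$$
Note that $\tilde q_k=e^{-\partial_kW}$ on the domain of $W$. Let $\tilde\kappa$ be the limit of $N^n\kappa_n$.

By (\ref{zigzag}), each $(\xi_l-\xi_l')\tilde\kappa$ vanishes wherever all $\tilde\varrho_k$ equal $1$. Since $\tilde q_k$ is periodic, $\tilde\kappa(\xi^*+\mathbf k,\xi^*)=0$ for every nonzero $\mathbf k\in\ZZ^n$. On the diagonal, (\ref{defh}) gives
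$$\tilde h_r=-\frac1r\Big(\sum_{k,l}\partial_k\partial_lW\,\mathsf b_l\mathsf a_k\Big)\tilde h_{r-1},$$
so that $\tilde\kappa(\xi^*,\xi^*)=\pm\det\Hess W(\xi^*)$.

By Proposition \ref{convex}, $\Re W(\ba+\ii\bb)$ is convex and has a nondegenerate minimum at the critical point $\xi^*$. Put
$$\lambda_N=\Big(\frac{2\pi}N\Big)^{n/2}\frac{|\det\Hess W(\xi^*)|^{1/2}}{\alpha(\xi^*)}e^{-NW(\xi^*)}.$$
As $\kappa_n$ has order $n$, (\ref{decay}) shows that $|g_N(\xi)/\lambda_N|\le K|e^{-\xi\cdot\xi}|e^{K|\xi|}$. So the sequence $g_N/\lambda_N$ is rapid. By Laplace's method, it converges pointwise to a constant of modulus $1$ times
$$g(\xi)=e^{\xi^*\cdot\xi^*-\xi\cdot\xi}\,\frac{\tilde\kappa(\xi,\xi^*)}{\det\Hess W(\xi^*)}.$$
The values of $\tilde\kappa$ found above give $\mathcal Pg(u^*)=\pm1$. Thus $\beta_N=\widehat{g_N}/\lambda_N$ satisfies (1) and (2), and (3) follows from (\ref{exact}).
\end{proof}

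\subsection{Concentration at the geometric solution}

\begin{proposition}\label{local}
Suppose that the datum is stably rigid. Then there is $C>0$ such that for all large $N$ we have $S_N(\mathbf0)\ne0$ and $|S_N(\bd)|\le e^{C|\bd|}|S_N(\mathbf0)|$ for all $\bd$. Moreover, $S_N(\bd)/S_N(\mathbf0)\to(u^*)^{\bd}$ for each $\bd$.
\end{proposition}

\begin{proof}
By Proposition \ref{convex}, $u^*$ has a compact neighborhood $\mathcal N\subset(\CC^*)^n$ that contains no other common zero of the $R^0_k$. Apply Definition \ref{defrigid} with $z_k=1/\bar u_k$. It gives $\eta\in(0,V)$ such that every common zero $u$ of the $R^\theta_k$ with $|\theta|\le\eta$ and $D(u)\ge V-\eta$ lies in $\mathcal N$. Put $\lambda=(V-\eta)/2\pi$, and choose $C>nv_3/(2\pi\eta)$ such that $\big|\log|u_k|\big|<C$ on $\mathcal N$. Let
$$M_N=\max_{\bj\in\ZZ^n}|S_N(\bj)|e^{-C|\bj|-\lambda N}.$$
By Proposition \ref{duality} (1), (3) and Lemma \ref{Phi} (1), $M_N\to\infty$. Call $N$ a \emph{record} if $M_N\ge M_{N'}$ for all $N'\le N$. There are infinitely many records.

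\medskip\noindent{\bf Step 1: The conclusions hold along the records.}
For a record $N$, let $\bj_N$ be a point where the maximum is attained. By periodicity, its coordinates have absolute value at most $N/2$. For $0\le l<N$,
\begin{equation}\label{record}
\Big|\frac{S_{N-l}(\bj_N+\bd)}{S_N(\bj_N)}\Big|\le e^{-\lambda l+C(|\bj_N+\bd|-|\bj_N|)}.
\end{equation}
From any infinite set of records we can extract a subsequence on which $\bj_N/N\to\theta$, each coordinate of $\bj_N$ is constant or tends to $\pm\infty$, and the quotient in (\ref{record}) has a limit $f_l(u^{\bd})$ for all $l$ and $\bd$. Then $|f_l(u^{\bd})|\le e^{-\lambda l+C\langle\bd\rangle}$. By Proposition \ref{recursion}, the $f_l$ are functionals on $\mathcal B$ with
\begin{equation}\label{orbit}
f_0(1)=1,\qquad|f_0(a)|=|f_l(\psi^la)|\le e^{-\lambda l}\|\psi^la\|.
\end{equation}

Take $a=1$. By Gelfand's spectral radius formula, $|\psi(u)|\ge e^\lambda$ at some $u\in\Sigma$. At any such point, (\ref{modpsi}) gives $D(u)\ge V-\eta$ and $|\theta|\le\eta$, so $u\in\mathcal N$. The definition of $\Sigma$ then forces every $\epsilon_k$ to be $0$. Hence $\bj_N=\bj$ is constant, $\theta=0$ and $u=u^*$.

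The point $u^*$ is isolated in $\Sigma$. By Shilov's idempotent theorem, there is an idempotent $\mathsf e\in\mathcal B$ that equals $1$ at $u^*$ and $0$ on the rest of $\Sigma$. The spectral radius of $\psi(1-\mathsf e)$ is less than $e^\lambda$, so $f_0$ vanishes on $(1-\mathsf e)\mathcal B$ by (\ref{orbit}).

Since the Jacobian of the $R^0_k$ at $u^*$ is nonsingular, each $u_k-u_k^*$ is congruent, modulo the $R_l^0$, to a Laurent polynomial that vanishes to second order at $u^*$. So the vector $v=\big(\mathsf e(u_k-u_k^*)\big)_k$ satisfies $v=Yv$ for a matrix $Y$ over $\mathsf e\mathcal B$ whose entries vanish at $u^*$. As $u^*$ is the only character of $\mathsf e\mathcal B$, the matrix $I-Y$ is invertible, and $v=0$. Therefore $f_0(u^{\bd})=(u^*)^{\bd}$.

Finally, (\ref{record}) with $l=0$ and $\bd=-\bj$ gives $|(u^*)^{-\bj}|\le e^{-C|\bj|}$. By the choice of $C$, this forces $\bj=\mathbf0$. The set of records we started from was arbitrary. So $\bj_N=\mathbf0$ for all large records, and $S_N(\bd)/S_N(\mathbf0)\to(u^*)^{\bd}$ along the records.

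\medskip\noindent{\bf Step 2: Every large $N$ is a record.}
Otherwise, there are infinitely many records $N$ with $M_{N+1}<M_N$. For these, $|S_{N+1}(\bd)/S_N(\mathbf0)|\le e^{\lambda+C|\bd|}$ by Step 1. A subsequential limit $f^+$ of these quotients satisfies $|f^+(1)|\le e^\lambda$. But Proposition \ref{recursion} and Step 1 give $|f^+(1)|=|\psi(u^*)|=e^{V/2\pi}>e^\lambda$.
\end{proof}

\subsection{Proof of the main theorems}

\begin{theorem}\label{general}
For every stably rigid admissible datum and every $(Z,Z'')$,
$$\frac{\prod_k|\mathcal D_N(e^{-Z_k/N})|^{1/N}}{N^{n/2}}\,|S_N(\mathbf0)|=\frac{|e^\Theta|}{|J(z^*)|^{1/2}}\,e^{\frac N{2\pi}V}\big(1+o(1)\big),$$
where $\Theta=\frac1{2\pi\ii}\big(Z\cdot\overline{Z''^*}-Z''\cdot\overline{Z^*}\big)$.
\end{theorem}

\begin{proof}
By Propositions \ref{duality} (1), (2) and \ref{local} and dominated convergence,
$$\Big|\sum_{\bd}\beta_N(\bd)S_N(\bd)\Big|=|S_N(\mathbf0)|\big(1+o(1)\big).$$
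Since $\log(1-u_k^*)=\overline{Z_k''^*}$, we have $|\alpha(\xi^*)|=|e^\Theta|\prod_k|z_k''^*|^{-1/2}$. The result now follows from Proposition \ref{duality} (3), Lemma \ref{Phi} (1) and (\ref{hess}).
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{main2}]
By Propositions \ref{datum} and \ref{rigid}, the datum of $M_\Omega$ is admissible and stably rigid. Theorem \ref{main2} then follows from Theorem \ref{general}, Lemma \ref{Phi} (1) and Proposition \ref{local}.

Now let $z=e^Z$ be a nondegenerate solution of (\ref{glue}), and take $Z''=\pi\ii\nu-QZ$. By (\ref{logglue}) and the symmetry of $Q$,
$$\Theta=-\tfrac12\,\nu\cdot\big(Z+\overline{Z^*}\big).$$
In (\ref{deftau}) we have $|z^{f''/N}z''^{-f/N}|=|z^\nu|^{1/N}\to1$. Theorem \ref{general} therefore gives
$$|\tau_N(z)|=|J(z)z^\nu|^{-1/2}\,|J(z^*)(z^*)^\nu|^{-1/2}\,e^{\frac N{2\pi}V}\big(1+o(1)\big).$$
By (\ref{tau1}), this is the formula in Conjecture \ref{conj}.
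\end{proof}

\end{document}
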